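\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\tRic}{\mathring{\Ric}}

\title{Sharp $L^1$ stability and bubbling for quasi Einstein hypersurfaces}
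\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for $n\ge3$ and every closed hypersurface $\Sigma\subset\R^{n+1}$, the $L^1$-norm of $\Ric-(n-1)g$ bounds linearly the varifold distance of $\Sigma$ from a finite sum of unit spheres. The constant depends only on $n$: we assume neither convexity nor any bound on the second fundamental form, the volume or the diameter. More generally, we decompose $\Sigma$ into round bubbles of arbitrary radii, with errors linear in the $L^1$-norms of the trace-free Ricci tensor and of the negative part of the scalar curvature. The exponent is sharp: stability fails in $L^p$ for every $p<1$.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Thomas \cite{Th} and Fialkow \cite{Fi}, round spheres are the only closed connected Einstein hypersurfaces of $\R^{n+1}$ when $n\ge3$. The stability of this statement has been studied alongside that of the umbilical theorem, for which we refer to De Lellis--M\"uller \cite{DM} and Perez \cite{Pe}. Pinching theorems were obtained in \cite{Vl,Ro,RS}. Gioffr\`e \cite{Gi} proved a linear $W^{2,p}$ estimate, $1<p<\infty$, for convex hypersurfaces whose second fundamental form $h$ is bounded. De Rosa and Gioffr\`e \cite{DG} obtained $W^{2,q}$ estimates assuming instead either uniform convexity, or a bound on $h$ in $L^p$ with $p>n$.

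These hypotheses exclude bubbling and provide charts of a definite size, in which elliptic theory applies. Without them, the Ricci tensor gives no pointwise control on $h$, since one principal curvature can be arbitrarily large on a flat hypersurface. For hypersurfaces with almost constant mean curvature, bubbling has been described in \cite{CM,DMMN}.

This paper removes all a priori assumptions from the Einstein problem and reaches the lowest possible exponent, $p=1$. A \emph{closed hypersurface} is smooth, compact, embedded and without boundary; it need not be connected. We write $\|\varphi\|_{\Lip}:=\sup|\varphi|+\Lip(\varphi)$.

\subsection*{Prescribed Einstein constant}
Our first result is the following.

\begin{teo}\label{T1}
Let $n\ge3$. There is $C=C(n)$ such that, for every closed hypersurface $\Sigma\subset\R^{n+1}$, there are $N\ge0$ unit spheres $S_1,\dots,S_N$, not necessarily distinct, with
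\[
\Big|\int_\Sigma\Phi(x,T_x\Sigma)\,dV-\sum_{i=1}^N\int_{S_i}\Phi(x,T_xS_i)\,dV\Big|\le C\|\Phi\|_{\Lip}\int_\Sigma|\Ric-(n-1)g|\,dV
\]
for every bounded Lipschitz function $\Phi$ of a point and a hyperplane. In particular,
\[
\big|\Vol_n(\Sigma)-N\Vol_n(\Sp^n)\big|\le C\int_\Sigma|\Ric-(n-1)g|\,dV .
\]
\end{teo}

Under the normalization $\Vol_n(\Sigma)=\Vol_n(\Sp^n)$ used in \cite{Gi,DG}, smallness of $\Ric-(n-1)g$ in any $L^p$, $p\ge1$, therefore forces $N=1$.

\subsection*{Variable Einstein constant}
If the Einstein constant is not prescribed, different bubbles may have different radii. Let $R$ be the scalar curvature, $R_\pm:=\max\{\pm R,0\}$ and $\tRic:=\Ric-\frac Rn g$. We set
\[
e:=|\tRic|+R_-,\qquad \delta:=\int_\Sigma e\,dV .
\]
Thus $e$ is comparable to the distance of $\Ric$ from the nonnegative multiples of $g$. If $R\ge0$, or if $n=3$, then $e$ is comparable to $|\tRic|$; see Lemma \ref{alg}.

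\begin{teo}\label{T2}
Let $n\ge3$. There is $C=C(n)$ with the following property. Every closed hypersurface $\Sigma\subset\R^{n+1}$ contains disjoint measurable sets $\Sigma_1,\dots,\Sigma_N$, $N\ge0$, on which the normal $\nu$ can be chosen with $h>0$, such that for suitable $z_i\in\R^{n+1}$ and $r_i>0$
\begin{align}
\int_{\Sigma\setminus\bigcup_i\Sigma_i}|\Ric|\,dV&\le C\delta,\label{E1}\\
\sum_i\int_{\Sigma_i}\Big|\nu-\frac{x-z_i}{r_i}\Big|\,R\,dV&\le C\delta,\label{E2}\\
\sum_i\ \sup_{\|\varphi\|_{\Lip}\le1}\Big|\int_{\Sigma_i}\varphi(\nu)R\,dV-n(n-1)r_i^{n-2}\int_{\Sp^n}\varphi\Big|&\le C\delta.\label{E3}
\end{align}
\end{teo}

The estimates are scale invariant. The first says that almost all the curvature lies in the bubbles $\Sigma_i$. The second says that $\Sigma_i$ is close to $\partial B(z_i,r_i)$ to first order. The third says that $\Sigma_i$ carries the curvature of exactly one whole sphere. The flat part of $\Sigma$, which these estimates do not see, cannot hide additional volume:

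\begin{cor}\label{C3}
With the radii of Theorem \ref{T2},
\[
\Big|\int_\Sigma R\,dV-n(n-1)\Vol_n(\Sp^n)\sum_ir_i^{n-2}\Big|\le C\delta,\qquad
\Big|\Vol_n(\Sigma)-\Vol_n(\Sp^n)\sum_ir_i^n\Big|\le C(\diam\Sigma)^2\delta .
\]
\end{cor}

By H\"older's inequality, these results apply to $L^p$ pinching for every $p\ge1$ when the volume is bounded. The examples in the Appendix show that stability fails for every $p<1$, that several bubbles occur for every $p<n/2$, and that the linear rate in Theorem \ref{T1} is optimal.

Two questions are not settled here. We do not know whether $R_-$ can be dropped from $e$ in Theorem \ref{T2} when $n\ge4$. Moreover, our closeness is of first order, and we do not prove $W^{2,p}$ estimates on the bubbles for $p>1$.

\section{Notation, preliminaries and strategy of the proof}

\subsection*{Notation}
Constants $c,C>0$ depend only on $n$, while $C_\eta$ may also depend on a small parameter $\eta$. The latter is eventually fixed in terms of $n$. We also use the following symbols.
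\begin{center}
\begin{tabular}{c|l}
$\nu$, $h=d\nu$ & unit normal and second fundamental form of $\Sigma$;\\
$E$, $dE$ & three-dimensional linear subspace of $\R^{n+1}$, invariant probability measure;\\
$d_vE$ & invariant probability measure on the subspaces $E$ containing $v\ne0$;\\
$\pi_Ev$, $v^\perp$ & orthogonal projection onto $E$, and $v-\pi_Ev$;\\
$t=t(x,E)$ & the number $|\pi_E\nu(x)|$;\\
$\Sp^2_E$, $du$ & unit sphere of $E$, and its area measure;\\
$[p_1,\dots,p_k]$ & affine span;\\
$B(z,r)$, $sB$ & closed ball, and the ball concentric to $B$ with $s$ times its radius;\\
$d_H$, $\|\cdot\|$ & Hausdorff distance, total variation of a measure.
\end{tabular}
\end{center}

\subsection*{Preliminary results}
Set $\kappa:=R_+/(n(n-1))$. The next lemma is a variant of the eigenvalue estimates of \cite{Gi,DG}, and is proved in the Appendix.

\begin{lemma}\label{alg}
For all orthonormal $v_1,v_2\in T_x\Sigma$ we have $|hv_1\wedge hv_2-\kappa\,v_1\wedge v_2|\le Ce$. If $n=3$, then $R_-\le C|\tRic|$.
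\end{lemma}

Fix $c_0=c_0(n)$ so small that $h$ is definite on $G:=\{e<c_0\kappa\}$. On $G$ we always choose $\nu$ so that $h>0$. Outside $G$ we have $\kappa+|\Ric|\le Ce$. Let $\mu$ be the restriction of $\kappa\,dV$ to $G$.

By Sard's theorem, almost every affine $3$-plane $L=b+E$, $b\in E^\perp$, is transversal to $\Sigma$. A \emph{slice} is a connected component $S$ of $\Sigma\cap L$, and it is a closed surface in $L$. We endow the set of slices with the measure $dS$ given by $dL=db\,dE$ and the counting measure on components. The slice of $x+E$ through $x\in\Sigma$ is denoted by $S(x,E)$. It is defined for almost every $(x,E)$, and we disregard null sets. By the coarea formula,
\begin{equation}\label{crofton}
\int\!\!\int_SF(x,E)\,dA\,dS=\int_\Sigma\int F(x,E)\,t(x,E)\,dE\,dV .
\end{equation}
We also need the Blaschke--Petkantschin formula for Hausdorff measures \cite{Za,JK}: for fixed $x$ and $F\ge0$,
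\begin{equation}\label{BP}
\int\!\!\int_{\Sigma\cap(x+E)}F(y,E)\,dA(y)\,dE=c_n\int_\Sigma|x-y|^{2-n}\int F(y,E)\,t(y,E)\,d_{y-x}E\,dV(y).
\end{equation}

Let $\mu_S$ be the restriction of $\kappa t^{-2}dA$ to $S\cap G$, and put
\[
\cE(S):=\int_Se\,t^{-2}dA,\qquad d\m(x,E):=t^{-1}dE\,d\mu(x).
\]
Since $\int t^{-1}dE<\infty$, formula \eqref{crofton} gives
\begin{equation}\label{disint}
\int\cE(S)\,dS\le C\delta,\qquad \int\!\!\int_SF\,d\mu_S\,dS=\int F\,d\m .
\end{equation}

Finally, the integrated Bochner formula for $|x|^2/2$ and Minkowski's formula give the classical identity
\begin{equation}\label{reilly}
n(n-1)\Vol_n(\Sigma)=\int_\Sigma\Big(R\langle x,\nu\rangle^2-\Ric(x^T,x^T)\Big)\,dV,
\end{equation}
where $x^T$ is the tangential part of $x$. It holds also for $n=2$.

\subsection*{Strategy}
Averaging curvature integrals over sections is a classical device \cite{LS}. Here it makes $\delta$ the average of the scale invariant quantity $\cE(S)$. In Section \ref{slices} we see that slices with small $\cE$ are almost tight in the sense of Chern--Lashof \cite{CL}, so that most of their plane sections are connected (compare \cite{Ba}). We then apply Stokes' theorem in two slices sharing a curve. This takes the place of the Bianchi identity, used in \cite{DT,Gi,DG}, and shows that most slices are almost round. In Section \ref{bubbles} we assemble the slices into bubbles, by a consistency argument in the spirit of the plane-versus-plane test of Raz and Safra \cite{RaS}. In Section \ref{linear} we obtain the linear estimates from the random walk that moves a point inside a random slice.

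\section{Most slices are round}\label{slices}

A \emph{flag} is a triple $(x,E,u)$ with $x\in G$ and $u\in\Sp^2_E$. A plane $P\subset x+E$ determines a flag, up to the sign of $u$, by $u\perp P$. For fixed $x$, flags carry a unique rotation invariant probability measure.

\begin{prop}\label{P3}
There are vectors $a_S\in E^\perp$ and a function $d(x,E)\in[0,1]$, with $\int d\,d\m\le C\delta$, for which the following holds. We write $S=S(x,E)$.
\begin{itemize}
\item[(i)] If $d(x,E)<1$, then $\cE(S)+|\nu(x)^\perp-a_S|\le d(x,E)$. If in addition $t=t(x,E)\ge\frac12$, then for every $\varphi\colon\Sp^n\to\R$
\begin{equation}\label{onslice}
\Big|\int_S\varphi(\nu)\,d\mu_S-\int_{\Sp^2_E}\varphi\big(\nu(x)^\perp+tu\big)\,du\Big|\le C\|\varphi\|_{\Lip}\,d(x,E).
\end{equation}
\item[(ii)] For every small $\eta>0$ there are balls $B_x=B(z(x),r(x))$, with $z(x)=x-r(x)\nu(x)$, and a set of \emph{admissible} flags. The probability $\beta(x)$ that a flag at $x$ is not admissible satisfies $\int\beta\,d\mu\le C_\eta\delta$. If $(x,E,u)$ is admissible, then $d(x,E)\le\eta$, every section of $S$ by a plane orthogonal to $u$ is connected, and
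\begin{equation}\label{round}
d_H\big(\conv(S\cap Q),\,B_x\cap Q\big)\le C\eta\,r(x)
\end{equation}
whenever $Q$ is $x+E$, or a plane in $x+E$, and $Q$ meets $\frac12B_x$.
\end{itemize}
\end{prop}

\subsection*{Proof of Proposition \ref{P3}}
Let $S$ be a slice, $w\colon S\to\Sp_E^2$ its outer normal and $K$ its Gauss curvature. Let $\nu_S$ be the unit normal of $\Sigma$ along $S$ with $\pi_E\nu_S=tw$. Then $t\,dw=\pi_{TS}\circ d\nu_S$, so Lemma \ref{alg} gives
\begin{equation}\label{K}
\|K\,dA-\mu_S\|\le C\cE(S).
\end{equation}

Call $u\in\Sp^2_E$ \emph{simple} if $u$ and $-u$ are regular values of $w$ with one preimage each. Then the height function $\langle\cdot,u\rangle$ is a Morse function on $S$ with two critical points. Hence $S$ is a topological sphere, and the level sets and superlevel sets of the height are connected. Let $Y(u)$ be the maximum point of the height, which is unique for almost every $u$. Set $S^*:=G\cap\{Y(u):u\text{ simple}\}$. On $S^*$ we have $K>0$ and $\nu=\nu_S$.

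\begin{lemma}\label{tight}
The directions that are not simple have measure at most $C\cE(S)$. Moreover, there is $a_S\in E^\perp$ such that
\[
\mu_S(S\setminus S^*)+\big\|w_\#(\mu_S|_{S^*})-du\big\|+\int_S|\nu^\perp-a_S|\,d\mu_S\le C\cE(S).
\]
In particular $|\mu_S(S)-4\pi|\le C\cE(S)$, and $S$ is a topological sphere if $\cE(S)\le c$.
\end{lemma}

\begin{proof}
By the Gauss--Bonnet theorem and \eqref{K},
\[
\int_{\Sp^2_E}\#w^{-1}(u)\,du=\int_S|K|\le4\pi+2\int_SK_-\le4\pi+C\cE(S).
\]
Since $w$ is onto, the integral of $\#w^{-1}$ over the directions that are not simple is at most $C\cE(S)$. Together with \eqref{K}, this proves every assertion except the one on $\nu^\perp$.

For a unit vector $b\in E^\perp$ put $f:=\langle\nu_S,b\rangle$ and $\tilde f(u):=\sum_{w(y)=u}\sgn K(y)\,f(y)$. For every $1$-form $\alpha$ on $\Sp^2_E$, the area formula and Stokes' theorem give
\[
\int\tilde f\,d\alpha=\int_Sf\,w^*d\alpha=-\int_Sdf\wedge w^*\alpha .
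\]
Here $w^*\alpha=t^{-1}\langle d\nu_S,\zeta\rangle$, where $\zeta\in TS$ and $|\zeta|=|\alpha|$. On an orthonormal frame of $TS$ we thus have
\[
|df\wedge w^*\alpha(v_1,v_2)|=t^{-1}|\langle hv_1\wedge hv_2,\,b\wedge\zeta\rangle|\le Ce\,t^{-1}|\alpha|,
\]
because $b\perp TS$. Hence $\tilde f$ has total variation at most $C\cE(S)$, and by Poincar\'e's inequality it is within $C\cE(S)$ of a constant in $L^1$. For simple $u$ we have $\tilde f(u)=f(Y(u))$. Letting $b$ run through a basis we obtain $a_S$, which we may project onto the unit ball. The claim follows.
\end{proof}

We now compare different slices. For a closed curve $\Gamma\subset\Sigma$ define the bivector $\Omega(\Gamma):=\frac12\oint_\Gamma\nu\wedge d\nu$. The differential of $\frac12\nu\wedge d\nu$ is the form $(v_1,v_2)\mapsto hv_1\wedge hv_2$. Therefore, if $\Gamma$ bounds a domain $D$ in a slice $S$,
\begin{equation}\label{stokes}
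\Omega(\Gamma)=\pm*\!\int_Dt^2w\,d\mu_S+O(\cE(S)),
\end{equation}
where $*\colon E\to\Lambda^2E$ is the Hodge operator. Given a two-dimensional linear subspace $W$, let $\Gamma$ be the component of $\Sigma\cap(x+W)$ through $x$, and set
\[
\theta(x,W):=\min\{1,\dist(\Omega(\Gamma),\Lambda^2W)\}.
\]
Writing $E_u$ for the orthogonal complement of $u$ in $E$, define
\[
\cB(S):=\int_S\int_{\Sp^2_E}t\,\theta(x,E_u)\,du\,d\mu_S(x).
\]

\begin{lemma}\label{holo}
We have $\int\cB(S)\,dS\le C\delta$.
\end{lemma}

\begin{proof}
Let $E\supset W$. If $\cE(S(x,E))\le c$, then $\Gamma$ bounds a disc in $S(x,E)$ and \eqref{stokes} applies. So in all cases
\[
\min\{1,\dist(\Omega(\Gamma),\Lambda^2E)\}\le C\min\{1,\cE(S(x,E))\}.
\]
Since $n+1\ge4$, the intersection of the spaces $\Lambda^2E$, for $E\supset W$, is $\Lambda^2W$. By compactness and homogeneity, the average of the left-hand side over these $E$ is at least $c\,\theta(x,W)$. Integrating in $W$ and $x$, and using \eqref{disint} and Lemma \ref{tight}, we get
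\[
\int\cB\,dS\le C\int\min\{1,\cE\}\,d\m=C\int\mu_S(S)\min\{1,\cE(S)\}\,dS\le C\delta.\qedhere
\]
\end{proof}

For $S=S(x,E)$ we now define
\[
d(x,E):=\min\big\{1,\ \cE(S)+\cB(S)+|\nu(x)^\perp-a_S|+\mathbf 1_{S\setminus S^*}(x)\big\}.
\]
The two lemmas give $\int d\,d\m\le C\delta$. They also give (i): if $t(x,E)\ge\frac12$ and $y\in S^*$, then $\nu(y)$ differs from $\nu(x)^\perp+t(x,E)w(y)$ by at most $C|\nu(y)^\perp-\nu(x)^\perp|$.

\begin{lemma}\label{soft}
For every $\tau\in(0,1)$ there is $\eps\in(0,\tau)$ with the following property. Suppose that $d(x,E)\le\eps$ and $t(x,E)\ge\tau$, and put
\[
r=r(x,E):=\frac{\diam S(x,E)}{2t(x,E)},\qquad B:=B(x-r\nu(x),r).
\]
Let $Q$ be $x+E$ or a plane in $x+E$, and let $B\cap Q$ have radius at least $\tau r$. Then
\[
d_H\big(\conv(S(x,E)\cap Q),B\cap Q\big)\le\tau^2r .
\]
\end{lemma}

\begin{proof}
Consider a sequence of counterexamples $(\Sigma_j,x_j,S_j,Q_j)$ with $d\to0$. All quantities are invariant under similarities, so we may assume that $S_j$ lies in a fixed $E$, contains the origin and has diameter $1$. Along a subsequence, $\conv S_j$ converges to a compact convex set $\cK$ of diameter $1$. The maps $Y_j$, being gradients of support functions, converge almost everywhere to the corresponding map $Y$ of $\cK$. By Lemma \ref{tight}, $t$ converges in $\mu_{S_j}$-measure to a constant $t_\infty\ge\tau$.

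\emph{Step 1: a curl-free measure.} Set
\[
F_j(u,s):=u\wedge\int_{\{v\,:\,\langle Y_j(v),u\rangle>s\}}v\,dv .
\]
If $u$ is simple, each regular level curve of the height bounds the superlevel set. Moreover $\dist(*v,\Lambda^2E_u)=|u\wedge v|$. Hence $\cB(S_j)\to0$, \eqref{stokes} and Lemma \ref{tight} imply
\[
\iint\big|F_j\big(u,\langle Y_j(v),u\rangle\big)\big|\,dv\,du\longrightarrow0 .
\]
Fix a simple $u$, and let $p(s)$ be the measure of $\{\langle Y_j,u\rangle>s\}$. The function $p$ is continuous, since the image of a level curve under $w$ is null. Thus $p(\langle Y_j(v),u\rangle)$ is uniformly distributed in $[0,4\pi]$. Also $|F_j(u,s)-F_j(u,s')|\le|p(s)-p(s')|$. It follows that
\[
\sup_s|F_j(u,s)|^2\le C\int|F_j(u,\langle Y_j(v),u\rangle)|\,dv ,
\]
and so $\int\sup_s|F_j(u,s)|\,du\to0$. Integrating in $s$ against $\varphi'(s)$, we obtain
\[
u\wedge\int\varphi(\langle Y(v),u\rangle)\,v\,dv=0
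\]
for every smooth $\varphi$ and every $u$. Therefore the Fourier transform of the vector measure $\omega:=Y_\#(v\,dv)$ satisfies $\xi\wedge\widehat\omega(\xi)=0$. In other words, $\omega$ is a gradient.

\emph{Step 2: $\cK$ is a ball.} The measure $\omega$ is supported in the boundary of $\cK$ in $E$, and its potential is locally constant elsewhere. Hence $\omega=-\gamma\nabla\mathbf 1_\cK$ for a constant $\gamma$. If $H_\cK$ is the support function of $\cK$, then
\[
3\gamma|\cK|=\int\langle y,d\omega\rangle=\int H_\cK\,dv>0 .
\]
In particular $\cK$ has interior points, and $\gamma|\partial\cK|=\|\omega\|\le4\pi$. Write $|\cK|=\frac43\pi\rho^3$. Urysohn's inequality \cite{Sc} states that $\int H_\cK\,dv\ge4\pi\rho$. Thus $\gamma\ge\rho^{-2}$ and $|\partial\cK|\le4\pi\rho^2$. By the equality case of the isoperimetric inequality, $\cK$ is a ball, and $\rho=\frac12$.

Since $x_j\in S_j^*$, the point $x_j$ maximizes the height in the direction $w(x_j)$. So $\cK$ is the limit of the balls of $E$ with radius $\frac12$ and centre $x_j-\frac12w(x_j)$. These are the balls $B\cap E$ of the statement, which settles the case $Q_j=E$.

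\emph{Step 3: plane sections.} Let $Q_j$ converge to a plane $Q$, which meets the interior of $\cK$. It suffices to show that every $y\in Q\cap\partial\cK$ is a limit of points of $S_j\cap Q_j$. Choose simple directions $u_j$ converging to the normal of $\cK$ at $y$. For small $s>0$ and large $j$, the cap $S_j\cap\{\langle\cdot-y,u_j\rangle>-s\}$ is connected and lies within $C\sqrt s$ of $y$. Every point of $\partial\cK$ is extreme, hence a limit of points of $S_j$. So the cap has points on both sides of $Q_j$, and it meets $Q_j$.
\end{proof}

\subsection*{Conclusion}
It remains to see that $r(x,E)$ hardly depends on $E$. Take $\tau=\eta/100$ in Lemma \ref{soft}. Call a flag \emph{good} if $d(x,E)\le\eps$ and $u$ is simple. The probability $\beta_0(x)$ that a flag at $x$ is not good satisfies $\int\beta_0\,d\mu\le C_\eta\delta$.

Choose $E_0,E_3$ independently. Then choose independent uniform unit vectors $v_1,v_2,v_3\in E_0$ and $v_4,v_5,v_6\in E_3$. Let $E_i$ be spanned by $v_{i+1},v_{i+2},v_{i+3}$, and let $W_i\subset E_{i-1}\cap E_i$ be spanned by $v_{i+1},v_{i+2}$, for $i=1,2,3$. By rotation invariance, the six resulting flags are all good with probability at least $1-6\beta_0(x)$.

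Given $E_0,E_3$ with $t\ge\eta$, with conditional probability at least $\frac14$ we have $|\langle v_3,\nu\rangle|,|\langle v_4,\nu\rangle|\ge\eta/2$. Suppose that this happens and that the six flags are good. Then $S(x,E_{i-1})$ and $S(x,E_i)$ have the same section by $x+W_i$, namely the component of $\Sigma\cap(x+W_i)$ through $x$. Computing its diameter with Lemma \ref{soft} in both slices, we find $|r(x,E_0)/r(x,E_3)-1|\le\eta$. Hence this inequality fails only on a set of pairs $(E_0,E_3)$ with $t\ge\eta$ of measure at most $24\beta_0(x)$.

Let $r(x)$ be a median of $r(x,E)$ over $\{t\ge\eta\}$. Then the event
\[
\{t\ge\eta,\ |r(x,E)/r(x)-1|>\eta\}
\]
has probability at most $C\beta_0(x)$. We call a good flag admissible if this event does not occur. Lemma \ref{soft} gives \eqref{round}, and the proposition is proved.\qed

\section{Construction of the bubbles}\label{bubbles}

Set $t_0:=\sqrt{63}/8$. Then $t(x,E)\ge t_0$ exactly when $x+E$ meets $\frac18B_x$. Put also
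\[
\Delta(x,y):=\frac{|z(x)-z(y)|+|r(x)-r(y)|}{r(x)} .
\]

\begin{prop}\label{P4}
For small $\eta$ there are a partition of a subset of $G$ into \emph{classes} and a set of \emph{fine} pairs $(x,E)$ with the following properties.
\begin{itemize}
\item[(i)] If $(x,E)$ is fine, then $x$ lies in a class, $t\ge t_0$, $d(x,E)\le\eta$ and $\diam S(x,E)\le3r(x)$. The pairs with $t\ge t_0$ that are not fine have $\m$-measure at most $C_\eta\delta$.
\item[(ii)] If $x,y$ lie in the same class, then $\Delta(x,y)\le C\eta$.
\item[(iii)] Let $(x,E)$ and $(y,E)$ be fine, with $x+E=y+E$. Then $x$ and $y$ lie in the same class if and only if $S(x,E)=S(y,E)$.
\end{itemize}
\end{prop}

\subsection*{Proof of Proposition \ref{P4}}
For a line $\ell$ not containing $x$, let $Z_x(\ell)$ be the intersection of $\ell$ with the component of $\Sigma\cap[x,\ell]$ through $x$. Thus $Z_x(\ell)$ records where $\ell$ meets the sheet of $\Sigma$ to which $x$ belongs.

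A triple $(p_1,p_2,p_3)$ is \emph{admissible for $x$} if $[x,p_1,p_2,p_3]$ is a $3$-plane $x+E$, and the planes $[p_1,p_2,p_3]$, $[x,p_1,p_2]$, $[x,p_2,p_3]$ determine admissible flags. We will use the following remark repeatedly. If the law of a random triple is invariant under rotations about $x$, and the four points are almost surely affinely independent, then the triple fails to be admissible with probability at most $3\beta(x)$.

\begin{lemma}\label{triple}
Let $(p_1,p_2,p_3)$ be admissible for $x$, with $p_2\in\frac12B_x$, and let $P=[p_1,p_2,p_3]$. There is a component $\Gamma_x$ of $\Sigma\cap P$ such that $d_H(\conv\Gamma_x,B_x\cap P)\le C\eta r(x)$ and
\[
Z_x(\ell)=\Gamma_x\cap\ell\ne\emptyset\qquad\text{for }\ell=[p_1,p_2]\text{ and for }\ell=[p_2,p_3].
\]
Consequently, if the same hypotheses hold also for $y$, then $Z_x$ and $Z_y$ agree on $[p_1,p_2]$ if and only if they agree on $[p_2,p_3]$.
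\end{lemma}

\begin{proof}
Let $S=S(x,E)$. The sections of $S$ by the three planes are connected, so they are components of the corresponding sections of $\Sigma$. With $\Gamma_x:=S\cap P$ we get $Z_x(\ell)=S\cap\ell=\Gamma_x\cap\ell$. By \eqref{round}, $\Gamma_x$ has points on both sides of $\ell$, so it meets $\ell$. Finally, agreement on either line is equivalent to $\Gamma_x=\Gamma_y$.
\end{proof}

Call $x$ \emph{regular} if $\beta(x)\le\eta$, and set $D_x:=\frac14B_x$. For regular $x,y$ we write $x\sim y$ if $\Delta(x,y)\le\frac1{100}$ and, with probability at least $\frac12$, the maps $Z_x$ and $Z_y$ agree on the line through two independent uniform points of $D_x$.

\begin{lemma}\label{equiv}
If $x\sim y$, then this probability is at least $1-C\eta$, and $\Delta(x,y)\le C\eta$. Hence $\sim$ is an equivalence relation for small $\eta$.
\end{lemma}

\begin{proof}
Let $p_1,\dots,p_4$ be independent and uniform in $D_x\subset\frac12B_x\cap\frac12B_y$. The uniform law on $D_x$ is at most $C$ times the uniform law on $B(x,3r(x))$, and likewise for $y$. Thus, with probability at least $1-C\eta$, both $(p_1,p_2,p_3)$ and $(p_2,p_3,p_4)$ are admissible for $x$ and for $y$. In that case, by Lemma \ref{triple}, agreement on $[p_1,p_2]$ is equivalent to agreement on $[p_3,p_4]$. These two events are independent and have the same probability $p\ge\frac12$. Therefore $p(1-p)\le C\eta$.

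In particular, with probability at least $\frac14$ we have $\Gamma_x=\Gamma_y$ in $P=[p_1,p_2,p_3]$. Then the discs $B_x\cap P$ and $B_y\cap P$ are $C\eta r(x)$-close. This implies that the affine function
\[
a(p):=\big(|p-z(x)|^2-r(x)^2\big)-\big(|p-z(y)|^2-r(y)^2\big)
\]
satisfies $|a(p_2)|\le C\eta r(x)^2$. An affine function that satisfies such a bound on a quarter of $D_x$ satisfies it on all of $D_x$, with a larger constant. Hence $\Delta(x,y)\le C\eta$.

The uniform laws on $D_x$ and $D_y$ now differ by at most $C\eta$ in total variation. Symmetry and transitivity follow.
\end{proof}

\subsection*{Conclusion}
The classes are those of $\sim$, so (ii) holds. Given $(x,E)$, choose independently $p_1,p_2$ uniform in $(x+E)\cap B(x,3r(x))$, and $p_3,p_4$ uniform in $B(x,3r(x))$. Call the experiment \emph{successful} if the plane $[x,p_1,p_2]\subset x+E$ determines an admissible flag, and the triples $(p_1,p_2,p_3)$, $(p_2,p_3,p_4)$ are admissible for $x$. We say that $(x,E)$ is fine if $x$ is regular, $t\ge t_0$, and the experiment succeeds with probability at least $1-\eta$.

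When $E$ is also random, the experiment is rotation invariant about $x$, so it fails with probability at most $7\beta(x)$. Chebyshev's inequality and Proposition \ref{P3} give (i).

To prove (iii), let $L=x+E=y+E$. Either of the two conditions implies $\Delta(x,y)\le C\eta$. If $x\sim y$, this is (ii). If the slices coincide, then $B_x\cap L$ and $B_y\cap L$ are $C\eta r(x)$-close by \eqref{round}, while $|\nu(x)^\perp-\nu(y)^\perp|\le2\eta$ by Proposition \ref{P3}(i). Since $B_x\cap L$ has radius $r(x)t(x,E)$ and $z(x)^\perp=x^\perp-r(x)\nu(x)^\perp$, the bound on $\Delta$ follows.

We may therefore assume this bound. Take $p_1,p_2$ uniform in $L\cap D_x$ and $p_3,p_4$ uniform in $D_x$. This law is at most $C$ times the law of the experiment for $(x,E)$, and likewise for $(y,E)$. So both experiments succeed with probability at least $1-C\eta$. When they do, and $\ell=[p_1,p_2]$, the sets
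\[
Z_x(\ell)=S(x,E)\cap\ell,\qquad Z_y(\ell)=S(y,E)\cap\ell
\]
are nonempty. They agree exactly when the two slices coincide. By Lemma \ref{triple}, they also agree exactly when $Z_x$ and $Z_y$ agree on $[p_3,p_4]$. The latter event thus has probability at least $1-C\eta$ if the slices coincide, and at most $C\eta$ otherwise. This proves (iii).\qed

\section{The linear estimate}\label{linear}

\begin{prop}\label{P5}
For small $\eta$ there is a function $q\ge0$ on $G$ with $\int q\,d\mu\le C_\eta\delta$, such that $q\ge c$ almost everywhere outside the classes of positive measure, and with the following property. Let $\cC$ be a class with
\[
M:=\mu(\cC)>0,\qquad \delta_\cC:=\int_\cC q\,d\mu\le\eta M .
\]
Then there are $z\in\R^{n+1}$ and $r>0$ such that $f:=\nu-(x-z)/r$ satisfies $\sup_\cC|f|\le C\eta$ and
\[
\int_\cC|f|\,d\mu+\sup_{\|\varphi\|_{\Lip}\le1}\Big|\int_\cC\varphi(\nu)\,d\mu-r^{n-2}\int_{\Sp^n}\varphi\Big|\le C\delta_\cC .
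\]
\end{prop}

\subsection*{Proof of Proposition \ref{P5}}
Fix $t_1\in(t_0,1)$. Let $\cS$ be the set of slices that contain a point $x$ with $(x,E)$ fine and $t(x,E)\ge t_1$. For $S\in\cS$ let $N(S)$ be the $\mu_S$-measure of the points $y$ for which $(y,E)$ is not fine. Such a point has either $t(y,E)\ge t_0$, or $|\nu(y)^\perp-a_S|\ge c$ and hence $d(y,E)\ge c$. Therefore
\begin{equation}\label{N}
\int_\cS N(S)\,dS\le C_\eta\delta .
\end{equation}
For $t(x,E)\ge t_1$, put $\sigma(x,E):=d(x,E)+N(S(x,E))$ if $(x,E)$ is fine, and $\sigma(x,E):=1$ otherwise. Define
\[
q(x):=\int_{\{t\ge t_1\}}\sigma(x,E)\,dE .
\]
Since $\mu_S(S)\le5\pi$ for $S\in\cS$, we have $\int q\,d\mu\le C_\eta\delta$.

Fix smooth cutoffs $\chi,\psi$ with values in $[0,1]$, such that $\chi=0$ on $[0,t_1]$, $\chi=1$ near $1$, $\psi=0$ on $[0,\frac12]$ and $\psi=1$ on $[\frac34,2]$. For $\xi,\xi'\in\Sp^n$ set
\[
\Theta(\xi,\xi',E):=\psi(|\xi-\xi'|)\,\chi(|\pi_E\xi|)\,\chi(|\pi_E\xi'|).
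\]
Consider the following measure on triples $(x,y,E)$:
\[
d\Pi:=\Theta(\nu(x),\nu(y),E)\,\mathbf 1_{\{(x,E),\,(y,E)\text{ fine}\}}\,d\mu_S(x)\,d\mu_S(y)\,dS=:d\Pi_x(y,E)\,d\mu(x).
\]
It is symmetric in $x,y$. By Proposition \ref{P4}(iii), it only joins points of the same class. The $E$-marginal of $\Pi_x$ is at most $C\,dE$. By \eqref{disint} and \eqref{BP}, $\Pi$ is the restriction to a subset of the measure
\[
d\Lambda:=c_n\frac{\Theta(\nu(x),\nu(y),E)}{t(x,E)\,t(y,E)\,|x-y|^{n-2}}\;d_{y-x}E\,d\mu(x)\,d\mu(y).
\]
Let $J(x,y)\,d\mu\,d\mu$ be the $(x,y)$-marginal of $\Lambda$, and let $k(\xi,\xi')$ be the function $J$ of the unit sphere. The kernel $k$ is smooth, symmetric and rotation invariant, and $k\ge c$ where $|\xi-\xi'|\ge\frac34$. Put $k_0:=\int k(\xi,\xi')\,d\xi'$. Applying \eqref{BP} to the unit sphere gives
\[
\int\varphi(\xi')k(\xi,\xi')\,d\xi'=\int\!\!\int_{\Sp^2_E}\varphi(\xi')\,\Theta(\xi,\xi',E)\,t^{-1}du\,dE,
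\]
where on the right $t=|\pi_E\xi|$ and $\xi'=\xi^\perp+tu$. Comparing with \eqref{onslice}, we obtain
\begin{equation}\label{walk}
\Big|\int\varphi(\nu(y))\,d\Pi_x-\int\varphi(\xi)\,k(\nu(x),\xi)\,d\xi\Big|\le C\|\varphi\|_{\Lip}\,q(x).
\end{equation}
In particular, $\Pi_x\ne0$ if $q(x)<c$, and then the class of $x$ has positive measure. We now fix a class $\cC$ as in the statement and divide the proof into four steps.

\smallskip
\emph{Step 1: the normals are equidistributed.} Let $T$ be the Markov operator on $\Sp^n$ with kernel $k/k_0$. The symmetry of $\Pi$ and \eqref{walk} give
\[
\Big|\int_\cC(T\varphi-\varphi)(\nu)\,d\mu\Big|\le C\|\varphi\|_{\Lip}\,\delta_\cC .
\]
The kernel of $T$ is smooth, and that of $T^2$ is bounded below. Hence $T^j\varphi$ converges to the mean value $\overline\varphi$ geometrically in the Lipschitz norm. Applying the inequality to $T^j\varphi-\overline\varphi$ and summing over $j$, we get
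\begin{equation}\label{unif}
\Big|\int_\cC\varphi(\nu)\,d\mu-M\overline\varphi\Big|\le C\|\varphi\|_{\Lip}\,\delta_\cC .
\end{equation}

\smallskip
\emph{Step 2: the multiplicity is one.} Let $(z,r)$ be any pair for which $f=\nu-(x-z)/r$ satisfies $\sup_\cC|f|\le C\eta$. By Proposition \ref{P4}(ii), the centre and radius of $B_x$ form such a pair for every $x\in\cC$. Put $F:=\int_\cC|f|\,d\mu$ and $M_0:=\Vol_n(\Sp^n)r^{n-2}$, and note that $\delta_\cC+F\le C\eta M$. We claim that
\begin{equation}\label{mass}
|M-M_0|+(\Lambda-\Pi)(\{x,y\in\cC\})\le C(\delta_\cC+F).
\end{equation}

For an affine $3$-plane $L$ set $\chi_L:=\chi\big((1-\dist(z,L)^2/r^2)_+^{1/2}\big)$. Let $x\in\cC$, let $(x,E)$ be fine, and put $L=x+E$, $S=S(x,E)$. Since $\nu(x)^\perp=(x-z)^\perp/r+f(x)^\perp$, Lemma \ref{tight} gives
\[
\chi(t)\le\frac{4\pi\chi_L}{\mu_S(S)}+C\big(|f(x)|+d(x,E)\big).
\]
By Proposition \ref{P4}(iii), each $L$ contains at most one slice arising in this way. We integrate with respect to $\m$ over the pairs with $x\in\cC$ and $t\ge t_1$. With $k_1:=\int\chi(t)t^{-1}dE$, this yields
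\[
k_1M\le4\pi\int\chi_L\,dL+C(\delta_\cC+F)=k_1M_0+C(\delta_\cC+F).
\]
The last equality is \eqref{disint} for the sphere $\partial B(z,r)$. In particular $M\le2M_0$.

For $x,y\in\cC$ we have $(x-y)/r=\nu(x)-\nu(y)-f(x)+f(y)$, and $\Theta$ vanishes unless $|\nu(x)-\nu(y)|\ge\frac12$. Therefore
\begin{equation}\label{J}
\big|r^{n-2}J(x,y)-k(\nu(x),\nu(y))\big|\le C\big(|f(x)|+|f(y)|\big).
\end{equation}
From \eqref{walk}, \eqref{J} and \eqref{unif} we deduce
\[
k_0M-C\delta_\cC\le\Pi(\{x,y\in\cC\})\le\Lambda(\{x,y\in\cC\})\le k_0\frac{M^2}{M_0}+C(\delta_\cC+F).
\]
This first gives $M\ge M_0/2$, and then $M\ge M_0-C(\delta_\cC+F)$. Inserting the upper bound for $M$ in the same chain proves \eqref{mass}.

\smallskip
\emph{Step 3: choice of the sphere.} Fix one pair $(z,r)$ as above, and rescale so that $r=1$. Then $c\le M\le C$. By Proposition \ref{P3}(i),
\begin{equation}\label{perp}
\int_{\{x,y\in\cC\}}\big|(\nu(x)-\nu(y))^\perp\big|\,d\Pi\le\int_{\{x,y\in\cC\}}\big(d(x,E)+d(y,E)\big)\,d\Pi\le C\delta_\cC .
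\end{equation}
Call $x,y\in\cC$ \emph{far} if $|\nu(x)-\nu(y)|\ge\frac34$. Call them \emph{linked} if, in addition, the density of the $(x,y)$-marginal of $\Pi$ is at least $J(x,y)/2$. By \eqref{J} and \eqref{mass}, the far pairs that are not linked have $\mu\otimes\mu$-measure at most $C\eta$. By \eqref{unif}, the linked pairs then have measure at least $c$.

For a linked pair, $\Pi$ charges a set of subspaces $E\ni x-y$ of $d_{y-x}E$-measure at least $c$. Since $n+1\ge4$, the integral of $|v^\perp|$ over any such set is at least $c|v\wedge(x-y)|$, for every vector $v$. So \eqref{perp} implies
\[
\iint_{\text{linked}}\gamma\,d\mu\,d\mu\le C\delta_\cC,\qquad \gamma(x,y):=|(\nu(x)-\nu(y))\wedge(x-y)| .
\]
By Chebyshev's inequality there is a linked pair $y_0,y_1$ such that $\gamma(y_0,y_1)\le C\delta_\cC$ and, for $j=0,1$,
\[
\int_{\{x\text{ linked to }y_j\}}\gamma(x,y_j)\,d\mu\le C\delta_\cC,\qquad \mu(\{x\text{ far from }y_j,\text{ not linked to }y_j\})\le C\eta .
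\]
We now redefine $(z,r)$, and with it $f$, by
\[
\frac1r:=\frac{\langle\nu(y_1)-\nu(y_0),y_1-y_0\rangle}{|y_1-y_0|^2},\qquad z:=y_0-r\nu(y_0).
\]
Then $r=1+O(\eta)$, and still $\sup_\cC|f|\le C\eta$. Moreover $f(y_0)=0$ and $|f(y_1)|\le C\delta_\cC$.

Let $U$ be the set of points linked to both $y_0$ and $y_1$. For $x\in U$, the points $x,y_0,y_1$ lie within $C\eta$ of a unit sphere and are at mutual distance at least $\frac12$. So the angle at $x$ is bounded away from $0$ and $\pi$. Since $\gamma(x,y_j)=|(f(x)-f(y_j))\wedge(x-y_j)|$, we get
\[
|f(x)|\le C\big(\gamma(x,y_0)+\gamma(x,y_1)+|f(y_1)|\big),\qquad\text{and thus}\qquad\int_U|f|\,d\mu\le C\delta_\cC .
\]

\smallskip
\emph{Step 4: from $U$ to the whole class.} Let $x\in\cC$ with $q(x)\le c_1$, where $c_1=c_1(n)$ is small. Three caps of $\Sp^n$ of chordal radius $1$ cover at most three quarters of the sphere. Hence, by \eqref{walk}, the points far from both $y_0$ and $y_1$ have $\Pi_x$-measure at least $c$. The $y$-marginal of $\Pi_x$ is at most $C\mu$, so $\Pi_x(\{y\in U\})\ge c-C\eta\ge c/2$.

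The $E$-marginal of $\Pi_x$ is at most $C\,dE$, and $(x-y)^\perp=0$ on the support of $\Pi_x$. Therefore
\[
|f(x)|\le C\int_{\{y\in U\}}|f(x)^\perp|\,d\Pi_x\le C\int\Big(\big|(\nu(x)-\nu(y))^\perp\big|+|f(y)|\mathbf 1_U(y)\Big)\,d\Pi_x .
\]
Where $q(x)>c_1$ we simply use $|f|\le q/c_1$. Integrating in $x$, and using \eqref{perp} and Step 3, we find $F\le C\delta_\cC$. The proposition now follows from \eqref{unif} and from \eqref{mass} for the new pair $(z,r)$.\qed

\subsection*{Conclusion}
From now on $\eta=\eta(n)$ is fixed.

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\Sigma_i$ be the classes of positive measure with $\delta_\cC\le\eta\mu(\cC)$, and let $z_i,r_i,f_i$ be given by Proposition \ref{P5}. The rest of $G$ has $\mu$-measure at most $C\int q\,d\mu\le C\delta$. Since $|\Ric|\le C\kappa$ on $G$ and $|\Ric|\le Ce$ outside $G$, we obtain \eqref{E1}. Summing the estimates of Proposition \ref{P5} gives \eqref{E2} and \eqref{E3}.

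By \eqref{unif}, each $\Sigma_i$ contains two points whose tangent planes form a definite angle, and their distance is comparable to $r_i$. Thus $r_i\le C\diam\Sigma$, and the $r_i$ are bounded below by a constant depending on $\Sigma$. As $\mu(\Sigma_i)\ge cr_i^{n-2}$, there are finitely many bubbles.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
The first estimate follows from \eqref{E1} and \eqref{E3} with $\varphi=1$. For the second, put the origin on $\Sigma$ and let $D=\diam\Sigma$, so that $|z_i|+r_i\le CD$. By \eqref{reilly} and \eqref{E1},
\[
n(n-1)\Vol_n(\Sigma)=\sum_i\int_{\Sigma_i}\Big(\langle x,\nu\rangle^2-\frac1n|x^T|^2\Big)R\,dV+O(D^2\delta).
\]
By \eqref{E2} we may replace $x$ with $z_i+r_i\nu$. By \eqref{E3} we may then replace $\Sigma_i$ with $\partial B(z_i,r_i)$. The total error is $O(D^2\delta)$, and \eqref{reilly} for these spheres concludes the proof.
\end{proof}

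\begin{proof}[Proof of Theorem \ref{T1}]
Put $e':=|\Ric-(n-1)g|$ and $\delta':=\int e'\,dV$. Then $e+|1-\kappa\mathbf 1_G|\le Ce'$. Hence $\delta\le C\delta'$ and $\|dV-\mu\|\le C\delta'$. We claim that
\begin{equation}\label{radii}
\sum_i\mu(\Sigma_i)\min\{1,|r_i-1|\}\le C\delta' .
\end{equation}
Let $\cS_i$ be the set of slices in $\cS$ whose fine points lie in $\Sigma_i$. These sets are disjoint by Proposition \ref{P4}(iii). Since $\int_{\Sigma_i}q\,d\mu\le\eta\mu(\Sigma_i)$, the set $\cS_i$ has $dS$-measure at least $c\mu(\Sigma_i)$.

We compute the area of $S\in\cS_i$ in two ways. Put $I:=\int_St^2d\mu_S$, so that $I\ge c$ by \eqref{onslice}. On the one hand,
\[
\big|\Vol_2(S)-I\big|\le C\int_Se'\,dA .
\]
On the other hand, apply \eqref{reilly} to $S$, taking as origin the projection of $z_i$ onto the $3$-plane of $S$. This gives
\[
\Vol_2(S)=\int_SK\Big(\langle y,w\rangle^2-\frac12|y^T|^2\Big)\,dA .
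\]
The bracket is $O(r_i^2)$ on $S$. At the fine points it equals $r_i^2t^2+O(r_i^2|f_i|)$. By \eqref{K},
\[
\big|\Vol_2(S)-r_i^2I\big|\le Cr_i^2\Big(\cE(S)+N(S)+\int_{S\cap\Sigma_i}|f_i|\,d\mu_S\Big).
\]
Comparing the two formulas, we obtain
\[
\min\{1,|r_i-1|\}\le C\Big(\int_Se'\,dA+\cE(S)+N(S)+\int_{S\cap\Sigma_i}|f_i|\,d\mu_S\Big).
\]
We integrate over $\cS_i$ and sum over $i$. Then \eqref{crofton}, \eqref{disint}, \eqref{N} and \eqref{E2} prove \eqref{radii}.

Discard the bubbles with $|r_i-1|>\frac12$, whose total $\mu$-measure is at most $C\delta'$. The remaining ones have $\mu(\Sigma_i)\ge c$, so $\sum_i|r_i-1|\le C\delta'$. Let $S_i:=\partial B(z_i,1)$ and $\|\Phi\|_{\Lip}\le1$. On $\Sigma_i$ we have $|x-z_i-\nu|\le r_i|f_i|+|r_i-1|$. Hence \eqref{E1} and \eqref{E2} give
\[
\int_\Sigma\Phi(x,T_x\Sigma)\,dV=\sum_i\int_{\Sigma_i}\varphi_i(\nu)\,d\mu+O(\delta'),\qquad \varphi_i(\xi):=\Phi(z_i+\xi,T_\xi\Sp^n).
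\]
By \eqref{E3}, the sum equals $\sum_i\int_{\Sp^n}\varphi_i+O(\delta')$, which is the assertion.
\end{proof}

\section{Appendix}

\subsection*{Proof of Lemma \ref{alg}}
Let $\lambda_i$ be the principal curvatures, ordered by decreasing absolute value, and let $H$ be their sum. The eigenvalues of $\Ric$ are $\rho_i=\lambda_i(H-\lambda_i)$, and $|\rho_i-(n-1)\kappa|\le Ce$. We must show that $|\lambda_i\lambda_j-\kappa|\le Ce$ for $i\ne j$.

First we check that $|\lambda_1\lambda_2|\le C\max_i|\rho_i|$. Normalize $|\lambda_1|=1$. If $|\lambda_2|\le\frac1{2n}$, then $|\rho_2|\ge|\lambda_2|/2$. Otherwise, by compactness, it suffices to see that the $\rho_i$ cannot all vanish. If they did, each of the $m\ge2$ nonzero $\lambda_i$ would equal $H$, and $H=mH$ would be a contradiction. This proves the lemma where $e\ge c\kappa$, for any fixed $c>0$.

We may thus assume that $\kappa=1$ and that $e$ is small. As $e\to0$, the $\lambda_i$ stay bounded. Indeed, if $|\lambda_1|\to\infty$, then $\lambda_j=O(1/|\lambda_1|)$ for $j\ge2$. It follows that $\lambda_1\lambda_j=\rho_j+o(1)\to n-1$, and so $\rho_1\to(n-1)^2\ne n-1$.

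In any limit, all $\lambda_i$ are roots of $s^2-Hs+n-1$, so they have the same sign. The identity
\[
\rho_i-\rho_j=(\lambda_i-\lambda_j)\sum_{l\ne i,j}\lambda_l
\]
shows that they are all equal to $1$, or all equal to $-1$. For small $e$, the same identity then gives $|\lambda_i-\lambda_j|\le Ce$. Since $\kappa$ is the average of the products $\lambda_i\lambda_j$, the claim follows.

If $n=3$, each $\lambda_i\lambda_j$ equals $R/6+O(|\tRic|)$. The product of these three numbers is a square, so one of them is nonnegative. Hence $R_-\le C|\tRic|$.\qed

\subsection*{Sharpness}
\emph{The exponent.} Take the lens given by the intersection of two distinct unit balls, and round off its edge, with rotational symmetry, in a layer of width $\eps$. In this layer one principal curvature is $O(\eps^{-1})$ and the others are bounded. Hence
\[
\int|\Ric-(n-1)g|^p\,dV=O(\eps^{1-p}),
\]
which tends to $0$ for $p<1$. The same holds for $\int e^p\,dV$. These convex hypersurfaces converge to the boundary of the lens, which is not a union of spheres.

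\emph{Bubbling.} Place finitely many round spheres in a chain, at distance $\eps$ from one another. Join consecutive ones by necks of area $O(\eps^n)$ on which $|h|=O(\eps^{-1})$. The resulting connected hypersurface has $\int e^p\,dV=O(\eps^{n-2p})$, which tends to $0$ for $p<n/2$. For unit spheres the same holds for $\int|\Ric-(n-1)g|^p\,dV$.

\emph{The rate.} For a sphere of radius $1+s$, with $s$ small, both sides of the volume estimate in Theorem \ref{T1} are of order $|s|$.

\end{document}
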